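\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{The BV-BFV Partition Function of Two-Dimensional\\ Yang-Mills Theory, Without Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Iraso and Mnev that the perturbative BV-BFV partition function of 2D~Yang-Mills theory yields the Migdal-Witten formula on every compact surface. We cut the surface into a disk and a ribbon that retracts onto a graph. On the disk, the master equation determines the answer for every smooth propagator. On the ribbon, a count of form degrees leaves two elementary diagrams and one ghost determinant. The proof needs no corners and no generating functions for Bernoulli numbers.
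\end{abstract}

\section{Introduction}

This paper concerns the perturbative quantization of 2D~Yang-Mills theory with the action
\begin{equation}\label{action}
 S=\int_\Sigma \big\langle B,\dd A+\tfrac12[A,A]\big\rangle+\tfrac12\,\mu\,(B,B)~.
\end{equation}
Here $\Sigma$ is a compact connected oriented surface with a $2$-form $\mu$, and $\g$ is the Lie algebra of a compact simply-connected group $G$. The field $A$ is a $\g$-valued $1$-form, $B$ is a $\g^*$-valued function, and $(\,,)$ is the inverse Killing form.

The exact partition function of this theory is a sum over the irreducible representations $R$ of $G$ \cite{Migdal,Witten}. Iraso and Mnev \cite{IM} obtained the same sum from Feynman diagrams, in the BV-BFV formalism of Cattaneo, Mnev and Reshetikhin \cite{CMR}. Our goal is a simpler proof of their main theorem.

\begin{maintheorem}[Iraso-Mnev]\label{main}
Let $\Sigma$ have $n\ge 0$ boundary circles, all in the $\bA$-polarization, and put $a=\int_\Sigma\mu$. Then
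\begin{equation}\label{MW}
 \left[\int_{\text{residual fields}}Z^{\mathrm{BV\text{-}BFV}}(\Sigma)\right]
 =\sum_R(\dim R)^{\chi(\Sigma)}\;\ee^{-\frac{\ii\hbar a}{2}C_2(R)}\;|R\rangle^{\otimes n}~.
\end{equation}
\end{maintheorem}

The bracket denotes the class in the degree zero cohomology of the boundary operator $\Omega$. The state $|R\rangle$ is the character $\chi_R$ of the boundary holonomy, and $C_2(R)$ is the quadratic Casimir for the Killing form.

To our knowledge, the only earlier proof is the one in \cite{IM}. Its length has two sources.

\textbf{The disk.} The $\bA$-polarized disk is assembled from three pieces. One of them, the $\bA$-$\bA$ cylinder, requires a summation of loop diagrams.

\textbf{Higher genus.} Disks and cylinders only give surfaces with $\chi\geq0$. To go further, the formalism is extended to surfaces with corners, by rules that are adopted as working axioms. Polygons are then joined by a fourth piece, the ``bean'', whose tree and loop diagrams are summed with generating functions for Bernoulli polynomials and numbers.

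\subsection{Building blocks}

Decompose $\Sigma$ into polygons. A single polygon with identified sides is enough, but any decomposition will do. Let $\Gamma\supset\partial\Sigma$ be the $1$-skeleton. Cutting along one small circle inside each face gives two kinds of pieces:
\begin{enumerate}[(I)]
 \item a disk in each face, which we call a \emph{cap}, in the $\bA$-polarization;
 \item the rest of the surface, which we call the \emph{ribbon} $N$, with the $\bB$-polarization on the cut circles.
\end{enumerate}
Neither piece has corners. The ribbon carries all the topology, yet it is as easy to treat as a cylinder, because it is a \emph{mapping} cylinder over $\Gamma$.

\begin{remark}\label{rem:meaning}
The left side of \eqref{MW} contains a non-perturbative integral, over a Lagrangian submanifold of the residual fields. Its gauge independence means invariance under deformations, which belongs to the general formalism. Inequivalent Lagrangians can give other answers \cite[Sections 3.5.4, 4.6]{IM}. Thus the theorem, here as in \cite{IM}, is a statement about a specified prescription, computed in a gauge of axial type. We use the prescription of \cite{IM}, recalled in Section~\ref{sec:residual}. Our propagator is different, but for every decomposition of $\Sigma$ we arrive at the same final integral \eqref{lattice}.
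\end{remark}

\subsection{Main results}

\begin{itemize}
 \item The cap gives the delta function of the holonomy, for every smooth propagator (Proposition~\ref{prop:cap}). We need the master equation and the identity $[X,X]=0$, and we evaluate no configuration space integral.
 \item On the ribbon there is a gauge in which all cubic vertices lie on $\Gamma$. They produce the Haar measure on each interior edge (Proposition~\ref{prop:ribbon}).
 \item Gluing the two gives Theorem~\ref{main}, for all surfaces at once.
\end{itemize}

Several ingredients are not new. Reduction to constant connections by the master equation is used in \cite[Section 3.3]{IM} for the $\bA$-$\bA$ cylinder, and our degree count extends the one in \cite[Section 3.1]{IM} from a cylinder to a mapping cylinder. The contraction of an interval and its one-loop determinant are due to Mnev \cite{Mnev}. Retracting a punctured surface onto a graph is also the idea behind the Morse gauge of Chhaibi, Dang, Guedes Bonthonneau, Rivi\`ere and T\^o \cite{Morse}. They construct the Yang-Mills measure probabilistically, and there the Haar measure and the condition at the puncture are part of the definition. The appearance of the Casimir in an axial gauge is classical (cf.\ \cite{Driver}), as is the last step by Schur orthogonality \cite{Migdal,Witten}.

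\subsection{Plan of the paper}

Section~\ref{sec:background} fixes the definitions and states the results we quote. None of the computations of \cite{IM} is used. Section~\ref{sec:blocks} treats the two building blocks, and Section~\ref{sec:gluing} glues them.

\section{Background: BV-BFV formalism}\label{sec:background}

\subsection{Gauge-fixing and Feynman rules}

Let $M$ be a surface with $\partial M=\partial_\bA M\sqcup\partial_\bB M$. In the BV formalism $A$ and $B$ become non-homogeneous forms, whose $k$-form components have ghost numbers $1-k$ and $-k$. The action is \eqref{action} minus $\int_{\partial_\bB M}\langle B,A\rangle$. The boundary fields are $\bA=A|_{\partial_\bA M}$ and $\bB=B|_{\partial_\bB M}$. A superscript $(k)$ denotes the $k$-form component.

A \emph{gauge} is a contraction of the forms vanishing on $\partial_\bA M$ onto a finite-dimensional complex $W$. It consists of an inclusion $i$ and a projection $p$, both chain maps, and a homotopy $K$, with
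\begin{equation}\label{contraction}
 p\,i=1~,\qquad \dd K+K\dd=1-i\,p~,\qquad K^2=0~,\quad K i=0~,\quad pK=0~.
\end{equation}
The \emph{residual fields} are $\sa\in W\otimes\g[1]$ and $\sbb\in W^*\otimes\g^*[-2]$. The \emph{propagator} $\eta(x,x')$ is the integral kernel of $K$, times the identity of $\g$. We draw it as an arrow with tail $x'$ and head $x$.

The partition function $Z_M(\bA,\bB,\sa,\sbb)$ has ghost number zero. It is the exponential of the sum of connected diagrams, which are made of:
\begin{itemize}
 \item \emph{cubic vertices}, with two inputs and one output, weighted by the Lie bracket;
 \item \emph{area vertices}, with no input and two outputs, weighted by $\mu\,(\,,)$;
 \item \emph{leaves}, which fill inputs: either $i\sa$, or the field $\bA$ carried into the bulk by $\eta$;
 \item \emph{roots}, which absorb outputs: either $\sbb$, or the field $\bB$ reached by $\eta$.
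\end{itemize}
The remaining outputs and inputs are joined by propagators, and the vertices are integrated over $M$. A leaf may also be attached directly to a root. A vertex joined to itself contributes zero, since $\tr\ad_X=0$.

\subsection{Master equation and gluing}

We quote one general theorem \cite[Theorem in the Introduction, and Section 4]{CMR}. Let the propagator be smooth on the compactified configuration space of two points, as the Hodge propagator is. Then all diagrams converge, and the \emph{modified quantum master equation} holds. We need it only for $\mu=0$ and $\partial_\bB M=\emptyset$, where it reads
\begin{equation}\label{mQME}
 (\hbar^2\Delta+\Omega)Z_M=0~,\qquad
 \Omega=\ii\hbar\int_{\partial M}\Big\langle \dd\bA+\tfrac12[\bA,\bA],\frac{\delta}{\delta\bA}\Big\rangle~.
\end{equation}
Here $\Delta$ is the BV Laplacian, the contraction of $\partial/\partial\sa$ with $\partial/\partial\sbb$.

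Suppose a $\bB$-boundary $C$ of $M_1$ is glued to an $\bA$-boundary of $M_2$. The partition function of the union, in the glued gauge, is obtained by contracting the two boundary fields on $C$:
\begin{equation}\label{pairing}
 Z_{M_1\cup_C M_2}=Z_{M_1}\Big(\bB=-\ii\hbar\frac{\delta}{\delta\bA}\Big)\,Z_{M_2}(\bA)\Big|_{\bA=0}~.
\end{equation}
As in \cite{IM}, this formula is also used with axial propagators, which contain delta functions.

\subsection{Residual fields and $\Omega$-cohomology}\label{sec:residual}

Let $B_0\subset\g$ be the set of $X$ such that all eigenvalues of $\ad_X$ have modulus less than $2\pi$. Since $G$ is compact and simply-connected, $\exp$ maps $B_0$ diffeomorphically onto an open subset of $G$ of full measure \cite{Crittenden,Helgason}. For a suitable Lebesgue measure $\dd X$, the Haar probability measure pulls back to
\begin{equation}\label{haar}
 \dd g=j(X)\,\dd X~,\qquad j(X)=\det\frac{\sinh(\ad_X/2)}{\ad_X/2}~.
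\end{equation}
The left side of \eqref{MW} is defined by the following rules; cf.\ \cite[Sections 2.4.1, 3.5, 4.6, 4.7]{IM}.
\begin{enumerate}[(a)]
 \item The residual fields are restricted to the Lagrangian $\cL$ on which those of negative ghost number vanish. Those of ghost number zero are integrated, and this may be done on a piece before it is glued. The rest are the values of the ghost at the interior vertices of $\Gamma$. They are held fixed, and the result will not depend on them.\footnote{In \cite{IM} they are corner fields and are likewise not integrated. If $\partial\Sigma\neq\emptyset$, one can put all vertices on the boundary, and then there are none. For closed $\Sigma$ the rule amounts to dividing by the constant gauge transformations, with $\operatorname{vol}G=1$.}
 \item A residual $1$-form is integrated over $B_0$, with measure $\dd X$. A residual $0$-form $\sbb$ is integrated over $\g^*$, with $\int\dd\sbb\;\ee^{\frac\ii\hbar\langle\sbb,X\rangle}=\delta(X)$.
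 \item The degree zero cohomology of $\Omega$ on an $\bA$-circle consists of the gauge-invariant functionals of $\bA^{(1)}$. These are the class functions of the holonomy $U$. The class function of a state is read off on the constant connections with $U=\ee^X$, $X\in B_0$. Generalized functions are allowed. They are expanded in characters, and gluing and integration act on the expansion term by term.
\end{enumerate}
Accordingly, \eqref{MW} is an equality for each $R$. The sum converges absolutely if $\operatorname{Im}(\hbar a)<0$.

\section{The building blocks}\label{sec:blocks}

Let $C=\bigsqcup_f C_f$ be the union of the cut circles, one for each face $f$. We orient $C$ as the boundary of the caps, and write $a_f=\int_f\mu$.

We choose a gauge in which the caps are infinitesimal. Let $\psi_\tau\colon\Sigma\to\Sigma$, $\tau\in[0,1]$, be a smooth family of maps that shrink each cap to its centre by the factor $\tau$, equal the identity near $\Gamma$, and are diffeomorphisms for $\tau>0$. Transporting a gauge by $\psi_\tau$ has the same effect on the diagrams as replacing $\mu$ by $\psi_\tau^*\mu$. We take the limiting gauge $\tau=0$. The form $\psi_0^*\mu$ is smooth, vanishes on the caps, and has integral $a_f$ over $f$. We call it $\mu$ again.\footnote{In \cite{IM} the area is moved by a canonical transformation instead, following a remark of Cattaneo.}

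\subsection{The cap}

Let $D$ be a cap, with any smooth propagator and $W=H(D,\partial D)=\mathbb R[-2]$. The residual fields are a $2$-form $\sa$, of ghost number $-1$, and a constant $\sbb\in\g^*$. So $\cL=\{\sa=0\}$. Write $A=\bA^{(1)}$ and $c=\bA^{(0)}$. By ghost number, $Z_D|_\cL$ does not depend on $c$.

\begin{proposition}\label{prop:cap}
To all orders of perturbation theory, $\int\dd\sbb\;Z_D|_\cL=\delta(\log U(A))$. The state of the cap is therefore
\begin{equation}\label{cap}
 \delta_G(U(A))=\sum_R(\dim R)\,\chi_R(U(A))~.
\end{equation}
\end{proposition}

\begin{proof}
Replace the bracket by $\lambda[\,,]$, so that $\lambda$ counts cubic vertices. With a coordinate $s\in\mathbb R/\mathbb Z$ on $\partial D$, write
\[
 A=X\,\dd s+\dd\varphi~,\qquad X=\oint A~,\qquad \varphi(0)=0~.
\]
The only connected diagram without vertices is $\frac\ii\hbar\langle\sbb,X\rangle$. So each coefficient of $Z_D$ in $\lambda$ is a polynomial in the fields times $\ee^{\frac\ii\hbar\langle\sbb,X\rangle}$. Hence $z=\int\dd\sbb\;Z_D|_\cL$ is a well-defined power series in $\lambda$. Its coefficients are finite sums of derivatives of $\delta(X)$, multiplied by polynomials in $\varphi$.

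Put $Y=\lambda^{-1}\log U(\lambda A)=X+O(\lambda)$. Expanding in $\lambda$ makes $z'=\delta(Y)$ a series of the same kind. We show that $z=z'$.

\emph{Both series are gauge invariant.} Let $v_c$ be the vector field $A\mapsto\dd c+\lambda[A,c]$. At $\sa=0$, equation \eqref{mQME} says that $v_c(Z_D|_\cL)$ is a total $\sbb$-derivative. Thus $v_cz=0$. Next, $v_cY=\lambda[Y,c(0)]$, and $\delta$ is invariant under the adjoint action. Thus $v_cz'=0$.

\emph{They agree at $\varphi=0$.} There $Y=X$, so $z'=\delta(X)$. Each vertex has one output, so a connected diagram of $Z_D$ is either a tree with root $\sbb$ or a one-loop diagram with no root. A tree with at least one vertex has a vertex carrying two leaves, and so contains the factor $[X,X]=0$. A one-loop diagram does not depend on $\sbb$, and it vanishes at $X=0$ because it has a leaf. Therefore $Z_D|_\cL=\ee^{\frac\ii\hbar\langle\sbb,X\rangle}F(X)$ with $F(0)=1$, and $z=F(X)\,\delta(X)=\delta(X)$.

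\emph{They are equal.} Otherwise, take the lowest nonzero coefficient of $z-z'$. It is annihilated by the order zero part of every $v_c$, which fixes $X$ and translates $\varphi$ by $c-c(0)$. So it does not depend on $\varphi$. But it vanishes at $\varphi=0$, a contradiction.

Now set $\lambda=1$. Since $j(0)=1$, the distribution $\delta(\log U)$ is the delta function of $G$ for the Haar measure. Its expansion \eqref{cap} is the Peter-Weyl theorem.
\end{proof}

\subsection{A gauge on the ribbon}

Polar coordinates in the faces identify $N$ with the mapping cylinder of the attaching map $w\colon C\to\Gamma$. Its points are $(s,t)\in C\times[0,1]$, where $(s,0)$ is identified with $w(s)$, and $t=1$ is the cut. The orientation is $\dd s\wedge\dd t$. There is one rectangle for each side of each polygon. We use forms that are smooth on each rectangle and have matching pullbacks on common sides.

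Let $\iota\colon\Gamma\to N$ be the inclusion and $r(s,t)=w(s)$ the retraction. The operator
\[
 H\omega=\int_0^t(\partial_t\lrcorner\,\omega)(s,t')\,\dd t'
\]
satisfies
\begin{equation}\label{H}
 \dd H+H\dd=1-r^*\iota^*~,\qquad H^2=0~,\qquad Hr^*=0~,\qquad\iota^*H=0~.
\end{equation}

Let $W$ be the cellular cochain complex of $(\Gamma,\partial\Sigma)$. Parametrize each interior edge $e$ (an edge not in $\partial\Sigma$) by $u\in[0,1]$. The forms on $\Gamma$ that vanish on $\partial\Sigma$ have the Whitney contraction onto $W$. Its projection $p_\Gamma$ evaluates at vertices and integrates over edges. Its inclusion $i_\Gamma$ interpolates linearly between vertices, and sends the cochain of $e$ to $\dd u$. Its homotopy on each interior edge is $K_\Gamma(\phi\,\dd u)=T\phi$, where
\begin{equation}\label{T}
 T\phi(u)=\int_0^u\phi-u\int_0^1\phi~.
\end{equation}
By \eqref{H} and $\iota^*r^*=1$, the maps
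\[
 i=r^*i_\Gamma~,\qquad p=p_\Gamma\,\iota^*~,\qquad K=H+r^*K_\Gamma\,\iota^*
\]
satisfy \eqref{contraction}. This is our gauge. The propagator is $\eta=\eta_H+\eta_\Gamma$, where, up to overall signs,
\begin{equation}\label{eta}
 \eta_H=\Theta(t-t')\,\delta(s-s')\,(\dd s-\dd s')~,\qquad
 \eta_\Gamma=K_\Gamma\big(r(x),x'\big)\,\delta_\Gamma(x')~.
\end{equation}
Here $K_\Gamma(u,u')=\Theta(u-u')-u$ for two points of the same interior edge, and $K_\Gamma=0$ otherwise. The $1$-form $\delta_\Gamma$ is the current of integration over the interior edges, so it is proportional to $\dd t'$.

To give a meaning to products of propagators, we replace $\delta(s-s')$ by a smooth bump $\delta_\epsilon(s-s')\geq0$ of integral one and width $\epsilon$. We let $\epsilon\to0$ after gluing. The leaves are ordinary forms and need no smoothing.

\subsection{The partition function of the ribbon}

The residual fields of ghost number zero are the $1$-forms $X_e\,\dd u$, with one $X_e\in\g$ for each interior edge. Let $A_\Gamma$ be the $1$-form on $\Gamma$ that equals $X_e\,\dd u$ on $e$ and $\bA^{(1)}$ on $\partial\Sigma$. Let $\bar\mu$ be the $1$-form on $C$ obtained by integrating $\mu$ over $t$, so that $\oint_{C_f}\bar\mu=a_f$.

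In the pairing \eqref{pairing}, $\bB^{(1)}$ differentiates the state \eqref{cap} with respect to $c$, which gives zero. So we may set $\bB^{(1)}=0$.

\begin{proposition}\label{prop:ribbon}
On $\cL$, for $\bB^{(1)}=0$ and $X_e\in B_0$, the diagrams on the ribbon sum to
\begin{equation}\label{ribbon}
 Z_N=\prod_e j(X_e)\cdot\exp\frac\ii\hbar\Big(\oint_C\langle\bB,w^*A_\Gamma\rangle+\frac12\oint_C\bar\mu\,(\bB_\epsilon,\bB_\epsilon)\Big)~,
\end{equation}
where $\bB_\epsilon=\delta_\epsilon*\bB$.
\end{proposition}

\begin{proof}
All fields of negative ghost number have been set to zero, including every component of $\sbb$. Since $Z_N$ has ghost number zero, the fields of positive ghost number drop out too. So the only root is the function $\bB$. By \eqref{eta}, $\eta$ carries $\bA^{(1)}$ into the bulk unchanged along the segments $s=\mathrm{const}$. So the leaves add up to $r^*A_\Gamma$.

\emph{Cubic vertices lie on $\Gamma$.} The integrand must contain $\dd t$ at each vertex. No leaf contains $\dd t$, and by \eqref{eta} a propagator contains it only at the tail of $\eta_\Gamma$. So the output of each cubic vertex is $\eta_\Gamma$, whose factor $\delta_\Gamma$ confines the vertex to $\Gamma$.

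\emph{Area vertices decouple.} The form $\mu$ already contains $\dd t$, so both outputs of an area vertex are $\eta_H$. The head of $\eta_H$ cannot lie on $\Gamma$, because $\iota^*H=0$. So both outputs end at roots. This diagram is the second term of the exponent in \eqref{ribbon}.

\emph{Only wheels remain.} A leaf attached directly to a root gives the first term of the exponent. Every other connected diagram has only cubic vertices, and all its propagators are $\eta_\Gamma$. The kernel $K_\Gamma$ is a $0$-form, which has two consequences. First, there is no root, as nothing supplies $\dd s$ for its integral over $C$. Second, each vertex carries exactly one leaf, to supply $\dd u$. The diagram is thus a cycle with one leaf at each vertex. It lies on a single interior edge $e$, so its leaves are $X_e\,\dd u$.

\emph{The wheels give $j$.} The field running around a wheel is the $0$-form component of $A$, which is the odd ghost. So the wheels on $e$ are the terms of $\log\det(1+T\otimes\ad_{X_e})$, that is,
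\begin{equation}\label{wheels}
 \sum_{m\geq2}\frac{(-1)^{m-1}}{m}\,\Tr T^m\;\tr\ad_{X_e}^m~.
\end{equation}
The operator $T$ is Hilbert-Schmidt on $L^2[0,1]$. In the orthonormal basis $\phi_l=\ee^{2\pi\ii lu}$ we have $T\phi_0=0$, and $T\phi_l=(\phi_l-\phi_0)/2\pi\ii l$ for $l\neq0$. Hence $\Tr T^m=\sum_{l\neq0}(2\pi\ii l)^{-m}$ for $m\geq 2$. The series \eqref{wheels} therefore converges for $X_e\in B_0$, and its exponential is
\[
 \prod_{l\geq1}\det\Big(1+\frac{\ad_{X_e}^2}{4\pi^2l^2}\Big)=j(X_e)
\]
by Euler's product for $\sinh$.
\end{proof}

\section{2D Yang-Mills for general surfaces}\label{sec:gluing}

\subsection{Gluing the caps}

Let $\xi_\alpha$ be a basis of $\g$ and $\kappa^{\alpha\beta}$ the inverse Killing form, so that $\kappa^{\alpha\beta}R(\xi_\alpha)R(\xi_\beta)=C_2(R)$. For functionals of a connection $A$ on $C_f$, let $\partial_{\alpha,s}$ be the derivative in the direction of the $1$-form $\xi_\alpha\,\delta_\epsilon(s-\sigma)\,\dd\sigma$. Under \eqref{pairing}, the first term of the exponent in \eqref{ribbon} evaluates the state of the cap at $A=w^*A_\Gamma$. The second term acts beforehand by $\exp(-\frac{\ii\hbar}2\Lambda_\epsilon)$, where
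\[
 \Lambda_\epsilon=\oint_{C_f}\bar\mu(s)\;\kappa^{\alpha\beta}\,\partial_{\alpha,s}\partial_{\beta,s}~.
\]

\begin{lemma}\label{lem:casimir}
For every piecewise smooth $A$,
\[
 \lim_{\epsilon\to0}\ee^{-\frac{\ii\hbar}2\Lambda_\epsilon}\,\chi_R(U(A))=\ee^{-\frac{\ii\hbar a_f}2C_2(R)}\,\chi_R(U(A))~.
\]
\end{lemma}

\begin{proof}
The derivative $\partial_{\alpha,s}$ inserts $R(\xi_\alpha)$ into the path-ordered exponential $R(U(A))$ at a point $\sigma$, which is averaged with weight $\delta_\epsilon(s-\sigma)$. So $\Lambda_\epsilon^m R(U(A))$ is an integral over $s_1,\dots,s_m$, with two insertions near each $s_k$. Parallel transport is unitary, so the integrand is bounded by $\mathrm{const}^m$, uniformly in $\epsilon$.

Almost everywhere, the $s_k$ differ from each other and from the base point. As $\epsilon\to0$, the two insertions near $s_k$ then become adjacent. In either order they give the scalar $C_2(R)$. By dominated convergence, $\Lambda_\epsilon^mR(U(A))\to(a_fC_2(R))^mR(U(A))$. The same bound lets us sum over $m$.
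\end{proof}

\subsection{The partition function on surfaces with boundaries}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $g_e=\ee^{X_e}$. The holonomy $U_f$ of $w^*A_\Gamma$ along $C_f$ is the ordered product, around the face $f$, of the $g_e^{\pm1}$ and of the holonomies of $\bA^{(1)}$ along boundary edges. Glue \eqref{cap} to \eqref{ribbon} by Lemma~\ref{lem:casimir}, and integrate over $X_e\in B_0$. By \eqref{haar}, the result is
\begin{equation}\label{lattice}
 \int_\cL Z(\Sigma)=\int\prod_e\dd g_e\;\prod_f\sum_{R_f}(\dim R_f)\;\ee^{-\frac{\ii\hbar a_f}2C_2(R_f)}\;\chi_{R_f}(U_f)~.
\end{equation}

Write each character as a sum of products of matrix elements, with one index for each angle of the polygon. Since $\Sigma$ is oriented, each interior edge occurs once as $g_e$ and once as $g_e^{-1}$. Schur orthogonality gives
\[
 \int_G\dd g\;R(g)_{kl}\,R'(g^{-1})_{l'k'}=\frac{\delta_{RR'}\,\delta_{kk'}\,\delta_{ll'}}{\dim R}~.
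\]
So all faces carry the same $R$, and at each end of an interior edge the indices on its two sides are equal. One index per vertex remains. At an interior vertex it is summed freely and gives $\dim R$. The indices on the $\nu$-th boundary circle contract the matrices of its edges to $\chi_R(U_\nu)$, where $U_\nu$ is the holonomy of $\bA^{(1)}$ around that circle. The total power of $\dim R$ is
\[
 \#\{\text{faces}\}-\#\{\text{interior edges}\}+\#\{\text{interior vertices}\}=\chi(\Sigma)-\chi(\partial\Sigma)=\chi(\Sigma)~.
\]
Since $\sum_fa_f=a$, we obtain
\[
 \int_\cL Z(\Sigma)=\sum_R(\dim R)^{\chi(\Sigma)}\;\ee^{-\frac{\ii\hbar a}2C_2(R)}\prod_{\nu=1}^n\chi_R(U_\nu)~.
\]
This state is $\Omega$-closed, and its class is the right side of \eqref{MW}. In particular, it does not depend on the decomposition of $\Sigma$, on the corresponding residual fields, or on the propagators of the caps.
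\end{proof}

\begin{remark}
The non-orientable case, mentioned in \cite{IM}, follows in the same way. There $B$ is twisted by the orientation bundle and $\mu$ is a density. The derivation of \eqref{lattice} used only an orientation of each face. For a surface with $h\geq1$ cross-caps, take one polygon with
\[
 U_f=x_1^2\cdots x_h^2\prod_{\nu=1}^n y_\nu U_\nu y_\nu^{-1}~.
\]
Let $\varepsilon_R=\int\chi_R(x^2)\,\dd x\in\{0,\pm1\}$ be the Frobenius-Schur indicator. By Schur's lemma, $\int R(x^2)\,\dd x$ and $\int R(yUy^{-1})\,\dd y$ are the scalars $\varepsilon_R/\dim R$ and $\chi_R(U)/\dim R$. So \eqref{MW} holds with an extra factor $\varepsilon_R^{\,h}$ in each term, which is the non-perturbative answer of \cite{Witten}.
\end{remark}

\end{document}
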